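\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{Proof:}{\hfill$\Box$\medskip}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Traversing a grid with few turns in five and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many axis-parallel segments does a path need to visit all points of a $d$-dimensional grid of width $n$? In 1994, Kranakis, Krizanc and Meertens conjectured that the answer is asymptotically $\frac{d}{d-1}n^{d-1}$. This is known to be correct for $d=3$ and $d=4$. We show that it is wrong for every $d\geq5$. We also prove matching upper and lower bounds for large $d$: the coefficient of $n^{d-1}$ is $1+\frac1d+\frac1{2d^2}+o(\frac1{d^2})$, which is halfway between the bounds known before.
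\end{abstract}

\section{Introduction}

A \emph{walk} is a polygonal path in $\mathbb{R}^d$ whose segments, called \emph{links}, are parallel to the coordinate axes. It may cross itself and visit points more than once. Let $L(n,d)$ be the smallest number of links of a walk that visits all points of $\{1,\dots,n\}^d$. This is the natural measure of a traversal when turning is expensive and moving straight ahead is cheap. We write
\[
c^-_d=\liminf_{n\to\infty}\frac{L(n,d)}{n^{d-1}},\qquad c^+_d=\limsup_{n\to\infty}\frac{L(n,d)}{n^{d-1}}.
\]
A link contains at most $n$ grid points, and a serpentine spends two links on each row, so both numbers lie between 1 and 2. Kranakis, Krizanc and Meertens~\cite{KKM} conjectured that
\[
L(n,d)=\frac{d}{d-1}\,n^{d-1}\pm O(n^{d-2})\qquad\text{for all } d\geq 3.
\]

Our approach resembles, and takes its terminology from, Haverkort's inventory of three-dimensional Hilbert curves~\cite{Haverkort}, which extends an approach of Alber and Niedermeier~\cite{Alber}. Haverkort does not start from the order of the cells. He first fixes the \emph{gates}, where one piece of the curve passes into the next, and looks for a \emph{connection scheme} in which the gates match. The pieces can then be filled in independently. In this way he finds good curves with gates in unexpected places, and curves that mix several rules.

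For a walk, the gates are the places where it turns. The conjectured coefficient is obtained by putting all gates on the ridges of concentric cubes. We will move some gates off the ridges, and add rules to cover the gaps that this opens. The results are as follows:
\begin{itemize}
\item We have $c^+_d<d/(d-1)$ for every $d\geq5$ (Theorem~\ref{th:five}). Together with earlier work, this decides for each dimension whether the conjectured coefficient is correct.
\item Both $c^-_d$ and $c^+_d$ equal $1+\frac1d+\frac1{2d^2}+o(\frac1{d^2})$ as $d\to\infty$ (Theorems \ref{th:upper} and~\ref{th:lower}). This improves the previous upper bound as well as the previous lower bound.
\end{itemize}

We first explain how gates define a walk, and we review what was known. Then we describe the connection schemes. The appendices contain the proofs of three elementary lemmas and of the lower bound.

\section{Defining walks by their gates}

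The \emph{depth} of a coordinate $x\in[1,n]$ is $1-|2x-n-1|/n$. It is close to 0 at the boundary of the grid and equals 1 in the middle. Replacing each coordinate by its depth folds the grid into $(0,1]^d$. From now on, a point $u=(u_1,\dots,u_d)$ is a vector of depths.

For $X\subseteq(0,1]^d$, let $L_X(n)$ be the smallest number of links of a walk that visits all grid points whose depth vector is in $X$, and let
\[
\cost(X)=\limsup_{n\to\infty}L_X(n)/n^{d-1}.
\]
Thus $c_d^+$ is the cost of $(0,1]^d$. Two walks can be connected with $d$ extra links, so for $d\ge2$ the cost of a finite union is at most the sum of the costs. A set is \emph{simple} if it is a finite union of axis-parallel boxes.

A \emph{strip} $(a,I)$ consists of the points with $u_a\in I$, where $a$ is an axis and $I$ is an interval $(s,s+h]$. We call $h$ its \emph{width}. A \emph{gate} consists of two strips $(a,I)$ and $(b,J)$ of the same width $h$, with $a\neq b$, together with a simple set $Y$ in the remaining $d-2$ coordinates, its \emph{base}. The gate has two \emph{arms}:
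\[
\{u_a\in I,\ u_b>\max J\}\times Y\qquad\text{and}\qquad\{u_b\in J,\ u_a>\max I\}\times Y.
\]
We say that the strip $(a,I)$ has \emph{direction} $b$ in this gate, and that $(b,J)$ has direction $a$. The \emph{price} of the gate is $2h\vol(Y)$, that is, $h\vol(Y)$ for each of its strips.

\begin{lemma}\label{lem:gate}
The cost of the union of the two arms of a gate is at most the price of the gate.
\end{lemma}

A \emph{connection scheme} is a finite set of gates, and it \emph{covers} the points in their arms. By Lemma~\ref{lem:gate}, the cost of the covered set is at most the total price. Small sets that remain uncovered will be \emph{set aside} and traversed by serpentines, using part (a) of the next lemma.

\begin{lemma}\label{lem:product}
(a) If $Y\subseteq(0,1]^{d-1}$ is simple, then $\cost((0,1]\times Y)\leq2\vol(Y)$.
(b) If $X\subseteq(0,1]^r$ with $r\geq2$, and $Y\subseteq(0,1]^{d-r}$ is simple, then $\cost(X\times Y)\leq\cost(X)\vol(Y)$.
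\end{lemma}

\section{Previous results on the number of links}

Kranakis et al.~\cite{KKM} showed that $L(n,2)=2n-1$ and that $\frac43n^2-O(n)\leq L(n,3)\leq\frac32n^2+O(n)$. Collins and Moret~\cite{Collins} gave a lower bound for general $d$. The strongest results that we know of are due to Bereg, Bose, Dumitrescu, Hurtado and Valtr~\cite{Bereg}. They proved the conjecture for $d=3$, they showed that $L(n,4)=\frac43n^3\pm O(n^{5/2})$, and for general $d$ they obtained
\[
\Big(1+\frac1d\Big)n^{d-1}-O(n^{d-2})\;\leq\;L(n,d)\;\leq\;\Big(1+\frac1{d-1}\Big)n^{d-1}+O(n^{d-3/2}).
\]
Our proofs do not depend on these results. The use of planar spirals is not new, and Lemma~\ref{lem:ridge} below only recovers the known upper bound on the coefficient. Allowing links in arbitrary directions leads to a different problem; see~\cite{Pessolano} for recent work.

\section{Generating connection schemes}

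To form gates we need to match strips on different axes.

\begin{lemma}\label{lem:pair}
Consider a family of strips of equal width in which no axis has more than half of the strips. If each strip is cut into two halves, then the halves can be divided into pairs that lie on different axes.
\end{lemma}

To \emph{join} such a family means to make a gate of each of these pairs. We specify the base by conditions on the coordinates other than the two of the gate. Note that the total price is the total width of the family times the volume of the base.

In each scheme we cut part of $(0,1]$ into intervals $(t,t']$ of length at most $1/K$, called \emph{levels}. A point is \emph{tied} if two of its coordinates lie in the same level. For $d\geq3$, the tied points have cost $O(1/K)$, by Lemma~\ref{lem:product}(a) applied along a third axis. We always set them aside, and we let $K\to\infty$ while all other parameters are fixed.

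\paragraph{Ridge-gated schemes}
Number the axes modulo $d$. To join a level \emph{cyclically} means that, for every axis $k$, we make a gate of the upper half of the level on axis $k$ and the lower half on axis $k+1$. The \emph{frame} $F_w\subseteq(0,1]^d$ is the set of points with at least one coordinate $\leq w$.

\begin{lemma}\label{lem:ridge}
For $d\geq3$ and $0<w\leq1$, we have $\cost(F_w)\leq S_d(w):=d\int_0^w(1-t)^{d-2}\,dt$.
\end{lemma}
\begin{proof}
Cut $(0,w]$ into levels. Join each level $(t,t']$ cyclically, with the base in which all other coordinates exceed $t'$. An untied point of $F_w$ is covered by the arm of the half-strip that contains its smallest coordinate. The price is $\sum d(t'-t)(1-t')^{d-2}\leq S_d(w)$.
\end{proof}

For $w=1$ this gives $d/(d-1)$. Here each gate joins two strips of nearly the same depth. In the next two sections we also join shallow strips to deeper ones.

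\section{A better scheme for each dimension from five onwards}

\begin{theorem}\label{th:five}
For every $d\geq5$ we have $c^+_d<d/(d-1)$.
\end{theorem}
\begin{proof}
Let $w>0$ be small and let $\eps=w^3$. The constants in this proof depend only on $d$. We divide the depths into four zones:
\[
A=(0,\eps],\qquad B=(\eps,w],\qquad C=(w,w+\eps],\qquad D=(w+\eps,1].
\]
The zones $B$ and $D$ are cut into levels. Besides the tied points, we set aside:
\begin{itemize}
\item the points with two coordinates in $A\cup C$, at cost $O(\eps^2)$;
\item the points with one coordinate in $A$ and three in $B$, at cost $O(\eps w^3)$. This is Lemma~\ref{lem:product}(a) along a fifth axis, so here we need $d\geq5$.
\end{itemize}
Below we only consider the remaining points. Put $T=\int_0^w(1-t)^{d-3}\,dt$.

\paragraph{Rule 1: ridge gates}
Join each level $(t,t']$ of $B$ and $D$ cyclically, with the base in which all other coordinates exceed $t'$ and lie outside $C$. This covers all points that have no coordinate in $A\cup C$. The price is at most
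\[
d\int_B(1-t-\eps)^{d-2}dt+d\int_D(1-t)^{d-2}dt=\frac d{d-1}-d\eps\Big(1+(1-w)^{d-2}+(d-2)T\Big)+O(\eps^2).
\]

\paragraph{Rule 2: gates off the ridges}
For each axis $a$, make a gate of $(a,C)$ and $(a+2,A)$, with all other coordinates in $D$. The price is at most $2d\eps(1-w)^{d-2}$.

\paragraph{Rule 3: the rest of zone $C$}
For each axis $a$ and each level $(t,t']$ of $B$, put $j=a+2$ and do the following.
\begin{itemize}
\item[(i)] Take the half-strips of this level on the axes other than $a$ and $j$, except for the two that have direction $a$ in Rule~1. These two lie on the axes $a\pm1$. Thus we take $2d-6\geq4$ half-strips, at most two per axis. Join them, with the base in which $u_a\in C$ and all other coordinates exceed $t'$.
\item[(ii)] Join the $d-2$ strips of this level on the axes other than $a$ and $j$, with the base in which $u_a\in C$, $u_j\leq t$, and all other coordinates exceed $t'$.
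\end{itemize}
The total prices of (i) and (ii) are at most $d\eps(d-3)T$ and $d\eps(d-2)w^2/2$, respectively.

Now consider a point with $u_a\in C$. If all coordinates other than $u_a$ and $u_j$ are in $D$, then Rule~2 covers it. Otherwise the smallest of these coordinates lies in a level $(t,t']$ of $B$. If $u_j\leq t$, the point is covered by (ii). If not, then $u_j>t'$, because the point is untied. In that case it is covered by Rule~1 if the half-strip of its smallest coordinate has direction $a$ in that rule, and by (i) otherwise.

\paragraph{Rule 4: the rest of zone $A$}
Cut each strip $(j,A)$ into $(d-2)!$ strips of equal width, one for each cyclic order $\sigma$ of the $d-1$ axes other than $j$. We denote these strips by $[j,\sigma]$, and the successor of $k$ in $\sigma$ by $\sigma(k)$.
\begin{itemize}
\item[(i)] Let $k$ be an axis and let $\{j,b\}$ be a pair of other axes. There are $(d-3)!$ strips $[j,\sigma]$ with $\sigma(k)=b$, and equally many strips $[b,\sigma']$ with $\sigma'(k)=j$. Match the former with the latter, with the base in which $u_k\in B$ and all other coordinates are in $D$.
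\item[(ii)] For each pair of axes $\{k,k'\}$, take all strips $[j,\sigma]$ with $j\notin\{k,k'\}$ such that $k$ and $k'$ are not neighbours in $\sigma$. Each of the $d-2$ axes $j$ has equally many of these. Join them, with the base in which $u_k,u_{k'}\in B$ and all other coordinates are in $D$.
\end{itemize}
Each strip is used $d-1$ times in (i), and $\binom{d-1}2-(d-1)=(d-1)(d-4)/2$ times in (ii). The total prices are therefore at most $d\eps(d-1)w(1-w)^{d-3}$ and $d\eps(d-1)(d-4)w^2/2$.

Consider a point in $[j,\sigma]$, and let $Z$ be the set of axes on which its coordinate is in $B$. We have $|Z|\leq2$. If $Z$ is empty, then Rule~2 covers the point. If $Z=\{k\}$ or $Z=\{k,\sigma(k)\}$, then it is covered by (i), where $[j,\sigma]$ has direction $\sigma(k)$. In the remaining case it is covered by (ii).

\paragraph{The total price}
All points are now accounted for. Letting $K\to\infty$, we get
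\[
c_d^+\leq \frac d{d-1}+d\eps\Delta+O(\eps^2+\eps w^3),
\]
where
\[
\Delta=(1-w)^{d-2}-1-T+\frac{d-2}2w^2+(d-1)w(1-w)^{d-3}+\frac{(d-1)(d-4)}2w^2 .
\]
We have $T=w-(d-3)w^2/2+O(w^3)$. Hence the coefficient of $w$ in $\Delta$ is $-(d-2)-1+(d-1)=0$, and the coefficient of $w^2/2$ is
\[
(d-2)(d-3)+(d-3)+(d-2)-2(d-1)(d-3)+(d-1)(d-4)=-1.
\]
So $c_d^+\leq d/(d-1)-dw^5/2+O(w^6)$, which is less than $d/(d-1)$ for small enough $w$.
\end{proof}

\section{Schemes for many dimensions}

With many axes available, we can move nearly all gates off the ridges. In a frame of thickness $w$, we will join depth $s$ to a depth close to $w-s$.

\begin{lemma}\label{lem:frame}
Let $P\geq1$ be an integer and let $r=5(2P+1)$. For $0<w\leq1$, the $r$-dimensional frame satisfies
\[
\cost(F_w)\leq S_r(w)-\Big(\frac1{12}-\frac1{16P^2}\Big)rw^3+O(w^4),
\]
where the constant depends only on $P$.
\end{lemma}
\begin{proof}
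Label the axes with the pairs $(i,\gamma)\in\mathbb{Z}_5\times\mathbb{Z}_{2P+1}$. The five axes with the same $\gamma$ form a \emph{group}. Cut $(0,w]$ into $2P$ equal \emph{windows}, and cut each window into the same number of equal levels. A coordinate is \emph{shallow} if it is at most $w$. We set aside the tied points and, at cost $O(w^4)$, the points with four or more shallow coordinates. We omit error terms $O(1/K)$ from the formulas below.

\paragraph{Rule 1: one shallow coordinate}
For each axis $(i,\gamma)$, each $p\in\{1,\dots,P\}$ and each $m$, make a gate of the $m$-th level of window $p$ on axis $(i,\gamma)$ and the $m$-th level of window $2P+1-p$ on axis $(i,\gamma+p)$. In the base, all other coordinates exceed $w$. Each level of each axis is used exactly once. So we cover all points with exactly one shallow coordinate, at price $rw(1-w)^{r-2}$.

These arms also cover some points with two shallow coordinates. Take a square $(0,w]^2$ for each pair of axes, and let $\Lambda$ be the part of these $\binom r2$ squares that is covered. The arms are disjoint. Indeed, a pair of axes is used for at most one $p$, in one orientation, and as $m$ increases both strips of the gate move inwards.

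Per unit of width, a gate at depths $s<s'$ contributes $2w-s-s'$ to the area of $\Lambda$. To the integral of $\min(x,y)$ over $\Lambda$ it contributes
\[
s(w-s')+\frac{s'^2-s^2}2+s'(w-s')=\frac{w^2-(s+s'-w)^2}2.
\]
The gates have total width $rw/2$. The number $s+s'-w$ has average zero, and its absolute value is at most $w/(2P)$. Therefore
\begin{equation}\label{eq:lambda}
\mathrm{area}(\Lambda)=\frac{rw^2}2,\qquad\int_\Lambda\min(x,y)\,dx\,dy\geq\frac{rw^3}4-\frac{rw^3}{16P^2}.
\end{equation}

\paragraph{Rule 2: two shallow coordinates}
Let $k$ be an axis, and let $I$ and $J$ be levels with $I$ below $J$. Call an axis $a\neq k$ \emph{open} if Rule~1 does not cover the points whose only shallow coordinates are $u_a\in I$ and $u_k\in J$. Apart from $k$, at most two axes are not open: the direction of $(k,J)$ in Rule~1, and the unique axis $a$ such that $(a,I)$ has direction $k$. Both are outside the group of $k$.

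We now form gates from the strips $(a,I)$ on the open axes, within each group separately. In the group of $k$, identified with $\mathbb{Z}_5$, we pair $k+1$ with $k-1$, and $k+2$ with $k-2$. Every other group has at least three open axes, and we join their strips by Lemma~\ref{lem:pair}. In the base, $u_k\in J$ and all other coordinates exceed $w$.

Doing this for all $k$, $I$ and $J$ covers all remaining points with two shallow coordinates. By \eqref{eq:lambda}, the price is
\[
\Big(\binom r2w^2-\frac{rw^2}2\Big)(1-w)^{r-3}=\frac{r(r-2)}2w^2(1-w)^{r-3}.
\]

These arms also cover some untied points with three shallow coordinates. We claim that no such point lies in two arms of Rule~2. Let $u_a$ be its smallest coordinate, and let $u_k$ and $u_b$ be the other shallow ones. An arm that contains the point must belong to the strip that contains $u_a$. It has a shallow base coordinate on axis $k$ and direction $b$, or the other way around, and there is at most one arm of each kind. If both existed, then $a$, $b$ and $k$ would be in the same group, with $a+b=2k$ and $a+k=2b$ in $\mathbb{Z}_5$. This would imply $k=b$, which proves the claim.

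For each pair $(x,y)$ outside $\Lambda$, the covered third coordinate ranges from $\min(x,y)$ to $w$. By the claim and \eqref{eq:lambda}, the volume covered in the $\binom r3$ cubes $(0,w]^3$ is therefore at least
\[
V=\binom r2\frac{2w^3}3-\frac{rw^3}2+\frac{rw^3}4-\frac{rw^3}{16P^2}.
\]

\paragraph{Rule 3: three shallow coordinates}
Let $k$ and $b$ be distinct axes, and let $I,J,J'$ be three levels in increasing order. Consider the points with $u_k\in J$, $u_b\in J'$, and exactly one more shallow coordinate, which lies in $I$. Take the half-strips of $I$ for which Rule~2 does not cover these points. They include all half-strips on the five or more axes outside the groups of $k$ and $b$, so Lemma~\ref{lem:pair} applies. Join them, with the base in which $u_k\in J$, $u_b\in J'$, and all other coordinates exceed $w$. This covers all remaining points, at a total price of at most
\[
\binom r3w^3-V=rw^3\Big(\frac{(r-2)(r-3)}6-\frac1{12}+\frac1{16P^2}\Big).
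\]

The prices of Rules 1 and 2 add up to $rw-r(r-2)w^2/2+O(w^4)$, since their cubic terms cancel. The lemma follows by comparison with
\[
S_r(w)=rw-\frac{r(r-2)}2w^2+\frac{r(r-2)(r-3)}6w^3+O(w^4).
\]
\end{proof}

\begin{theorem}\label{th:upper}
As $d\to\infty$, we have $c^+_d\leq1+\frac1d+\frac1{2d^2}+o(\frac1{d^2})$.
\end{theorem}
\begin{proof}
Fix $P$ and $r$ as in Lemma~\ref{lem:frame}, and let $d\geq r+3$. Divide the axes into blocks of size $r$, plus one block of size between 3 and $r+2$. Assign each point to a block that contains its smallest coordinate.

Consider a block of size $r'$, and let $W$ be the smallest coordinate outside this block. Within the block, the points assigned to it lie in the frame $F_W$. Let $f(w)$ be the continuous bound on $\cost(F_w)$ from Lemma~\ref{lem:frame}, or from Lemma~\ref{lem:ridge} in the case of the last block. Cut the range of $W$ into short intervals, apply Lemma~\ref{lem:product}(b) to each, and pass to the limit. This shows that the points assigned to the block have cost at most $\mathbb{E}f(W)$, where $W$ is the minimum of $d-r'$ independent uniform numbers in $[0,1]$. We have
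\[
\mathbb{E}S_{r'}(W)=r'\int_0^1(1-t)^{r'-2}(1-t)^{d-r'}dt=\frac{r'}{d-1},\qquad \mathbb{E}W^3=\frac6{d^3}+O(d^{-4}),\qquad\mathbb{E}W^4=O(d^{-4}).
\]
Summing over the blocks gives
\[
c_d^+\leq\frac d{d-1}-\Big(\frac12-\frac3{8P^2}\Big)\frac1{d^2}+O(d^{-3}),
\]
with a constant that depends only on $P$. Now use $d/(d-1)=1+1/d+1/d^2+O(d^{-3})$, and note that $P$ is arbitrary.
\end{proof}

In Appendix~\ref{apx:lower} we prove that the coefficient $\frac12$ cannot be improved.

\section{Conclusions}

Gates on the ridges of concentric cubes give the optimal leading coefficient in three and four dimensions, and in no higher dimension. Table~\ref{tab:results} summarizes the bounds.

\begin{table}[h]
\centering
\def\arraystretch{1.3}
\begin{tabular}{l|l|l}
dimension & coefficient of $n^{d-1}$, from \cite{KKM,Bereg} & this paper\\
\hline
$d=3,4$ & equal to $\frac d{d-1}$ & \\
each $d\geq5$ & at most $\frac d{d-1}$, conjectured to be equal & less than $\frac d{d-1}$\\
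$d\to\infty$ & between $1+\frac1d$ and $1+\frac1d+\frac1{d^2}+O(\frac1{d^3})$ & $1+\frac1d+\frac1{2d^2}+o(\frac1{d^2})$
\end{tabular}
\caption{Bounds on the number of links needed to traverse a grid.}
\label{tab:results}
\end{table}

The saving in Theorem~\ref{th:five} is small, and we did not try to optimize it. We do not know the exact coefficient for any fixed $d\geq5$, and we have not proved that $c_d^-=c_d^+$. Our walks visit some grid points more than once; we leave open whether self-avoiding paths can achieve the same upper bounds.

\appendix

\section{From gates to walks}

\paragraph{Proof of Lemma~\ref{lem:gate}}
There are $(\vol(Y)+o(1))n^{d-2}$ grid planes parallel to the axes $a$ and $b$ whose other coordinates have depths in $Y$. In such a plane, the grid lines with $u_a\in I$ form a left and a right family. Those with $u_b\in J$ form a lower and an upper family. Each family has $hn/2+O(1)$ lines. By repeating $O(1)$ lines, we can give all four families the same size.

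Start on the first left line, at the height of a lower line. Go up to the first upper line, along it to the first right line, down to the first lower line, along it to the second left line, and so on. End on a left line. Each link runs between two lines of opposite families, so it contains all points of the arm on its own line. This takes $2hn+O(1)$ links per plane, including the connection to the next plane. \hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:product}}
(a) There are $(\vol(Y)+o(1))n^{d-1}$ grid lines to traverse, and they form a bounded number of boxes. Within each box, order the lines so that consecutive lines are neighbours, and traverse them back and forth with two links per line.

(b) There are $(\vol(Y)+o(1))n^{d-r}$ subgrids of dimension $r$ to consider. Each takes at most $L_X(n)+d$ links, and $d=o(n^{r-1})$. \hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:pair}}
Suppose there are $N$ strips. Sort the $2N$ halves by axis, and pair the $i$-th with the $(N+i)$-th. Each axis occupies at most $N$ consecutive positions, so the two members of a pair are on different axes. \hfill$\Box$

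\section{Proving optimality of the second-order term}\label{apx:lower}

We use the usual dual argument for covering problems: we give weights to the points, and we bound the weight that a walk can collect per gate. Let $d\geq3$. For $u\in[0,1]^d$, let $t_1\leq t_2$ be the two smallest of the numbers $\min(u_i,\frac14)$, and define
\[
\varphi(u)=1+t_1+\chi,\qquad\text{where}\quad\chi=t_1t_2-\tfrac14t_2^2-2t_2^3.
\]
The function $\varphi$ is Lipschitz and satisfies $\frac12\leq\varphi\leq2$. For a point $p$ and an axis $a$, let
\[
R_a(p)=\int_{p_a}^1\varphi(p_1,\dots,p_{a-1},x,p_{a+1},\dots,p_d)\,dx.
\]

\begin{lemma}\label{lem:dual}
For all $p$ and all $a\neq b$, we have $R_a(p)+R_b(p)\leq2$.
\end{lemma}
\begin{proof}
Replacing each $p_i$ by $\min(p_i,\frac14)$ leaves the integrands unchanged and does not shrink the intervals of integration. So we may assume that all $p_i\leq\frac14$. Let $w$ be the smallest coordinate of $p$ on the axes other than $a$ and $b$.

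Suppose that $p_b=w+\delta$ with $\delta>0$, and lower $p_b$ to $w$. Then $R_b$ increases by at least $\delta/2$. In the integrand of $R_a$, the number $t_1$ does not change, and $t_2$ decreases by at most $\delta$. Since $\partial\chi/\partial t_2\leq t_1-t_2/2\leq\frac18$, the value of $R_a$ decreases by at most $\delta/8$. The same argument applies to $p_a$. Hence we may assume that $p_a=s$ and $p_b=s'$ with $s\leq s'\leq w\leq\frac14$. Put $q=s+s'$.

The term $1+t_1$ contributes
\[
(1-s')(1+s)+(1-s)(1+s')-\tfrac12(s'-s)^2=2-\tfrac12q^2
\]
to $R_a+R_b$. Where $x\leq w$, we have $\chi\leq w^2$, which contributes at most $2w^3$ in total. Where $x>w$, we have $t_2=w$, while $t_1$ equals $s$ in one integral and $s'$ in the other. There $\chi$ contributes $(1-w)(wq-\frac12w^2-4w^3)$. Altogether,
\[
R_a+R_b\leq2-\tfrac12(q-w)^2-w^2q+\tfrac52w^3-4(1-w)w^3\leq2,
\]
because $4(1-w)\geq3$.
\end{proof}

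\begin{theorem}\label{th:lower}
As $d\to\infty$, we have $c^-_d\geq1+\frac1d+\frac1{2d^2}-O(\frac1{d^3})$.
\end{theorem}
\begin{proof}
Fix $d$, and take a walk with $L=L(n,d)$ links that visits all grid points. Moving each coordinate to the nearest value in $[1,n]$ preserves these properties, so we may assume that the walk stays in $[1,n]^d$. Since $L$ is minimal, any two consecutive links are either perpendicular, or they go in opposite directions along one line. In the latter case one contains the other. Select an inclusion-minimal set of links that contains all grid points. If two selected links are consecutive, then they are perpendicular.

Consider a selected link parallel to axis $a$, whose endpoints have depth vectors $p$ and $p'$. Each grid point on it lies between one of the endpoints and the middle of its grid line. On either side of the middle, the depths of the grid points are spaced $2/n$ apart. So the total weight of the grid points on the link is at most $\frac n2\big(R_a(p)+R_a(p')\big)+O(1)$.

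Add up these bounds and group the terms by the $L+1$ vertices of the walk. A vertex has either two terms $R$ for different axes, or at most one term. In both cases they add up to at most 2, by Lemma~\ref{lem:dual}. Hence the weight of the whole grid is at most $(L+1)n+O(L)$. This weight is $(\int\varphi+o(1))n^d$, and therefore $c_d^-\geq\int\varphi$.

It remains to evaluate the integral. For a uniformly random $u$, the cut-off at $\frac14$ affects $t_1$ and $t_2$ with probability at most $d(\frac34)^{d-1}$. Without the cut-off, the two smallest coordinates satisfy
\[
\mathbb{E}t_1=\frac1{d+1},\quad\mathbb{E}t_1t_2=\frac3{(d+1)(d+2)},\quad\mathbb{E}t_2^2=\frac6{(d+1)(d+2)},\quad\mathbb{E}t_2^3=O(d^{-3}).
\]
Thus
\[
\int\varphi=1+\frac1{d+1}+\frac3{2(d+1)(d+2)}+O(d^{-3})=1+\frac1d+\frac1{2d^2}+O(d^{-3}).
\]
\end{proof}

\end{document}
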